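\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\PG}{{\rm PG}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\cor}{{\rm cor}}
\newcommand{\nl}{{\rm nl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}

\numberwithin{equation}{section}

\begin{document}

\title[Niho Bent Functions, Hyperovals and Conics]{Niho Bent Functions
and Intersections of Hyperovals with Conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 51E21, 94D10; Secondary 20C33}


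\begin{abstract}
We prove that a hyperoval in $\PG(2,q)$ either contains a given conic
or meets it in at most $1+\sqrt2\,q^{11/12}$ points. The classical
bound is $q/2+1$. We deduce that every Niho bent function in $n$
variables is either quadratic or at distance at least
$2^{n-1}-2^{47n/48}$ from all quadratic functions, and that a similar
bound holds for its dual. No assumption is made on the o-polynomial.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}
A Boolean function in $n=2m$ variables is bent if it lies as far as
possible from the affine functions. These functions go back to Rothaus
\cite{Ro76} and Dillon \cite{Di74}, and they are studied in
cryptography, coding theory and finite geometry. Among the primary
constructions are the Niho bent functions of Dobbertin {\em et al.}
\cite{DoLeCaCaFeGa06}. Carlet and Mesnager \cite{CaMe11} showed that
functions of this type correspond to hyperovals of the Desarguesian
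plane of order $2^m$. Helleseth, Kholosha and Mesnager \cite{HeKhMe12}
then identified two of the binomial families with the Subiaco and
Adelaide hyperovals, and Abdukhalikov \cite{Ab17} described the duals
in terms of line ovals.

Hyperovals have been classified only in planes of order at most $64$
(see \cite{BaLa19}). For this reason, most results on Niho bent
functions deal with one explicit family, or rest on an assumption such
as a small degree of the o-polynomial \cite{CaSc15}. In this paper, we
prove a dichotomy that holds for all of them, known or not. A Niho bent
function is either quadratic or has exponentially small correlation
with every quadratic function. Behind this is a geometric fact: a
hyperoval that contains more than a small fraction of a conic contains
the whole conic.

\subsection{Boolean functions and second-order nonlinearity}
 \label{subsec:bool}
Throughout, $m\geq2$, $n=2m$, $q=2^m$ and $\Tr$ is the absolute trace
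of $\F_q$. Boolean functions in $n$ variables are written in the
bivariate form, as functions on $U=\F_q\times\F_q$. The {\em Walsh
transform} of $f$ is
\[\hat\chi_f(a,b)=\sum_{(x,y)\in U}(-1)^{f(x,y)+\Tr(ax+by)}\enspace.\]
The function $f$ is {\em bent} if $\hat\chi_f=q(-1)^{\tilde f}$ for a
Boolean function $\tilde f$, called the {\em dual} of $f$. The {\em
correlation} of two Boolean functions is
\[\cor(f,Q)=q^{-2}\sum_{z\in U}(-1)^{f(z)+Q(z)}\enspace.\]
A function of algebraic degree at most two is called {\em quadratic}.

\begin{definition}
Let $\eps_2(f)$ be the maximum of $|\cor(f,Q)|$ over all quadratic $Q$.
The {\em second-order nonlinearity} $\nl_2(f)=2^{n-1}(1-\eps_2(f))$ is
the least Hamming distance from $f$ to a quadratic function.
\end{definition}

We need the following consequence of Dickson's theorem (see
\cite[Chapter~15]{MaSl77}). Let $Q$ be quadratic on a finite
$\F_2$-space. Its {\em polar form} is
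$\beta(z,w)=Q(z+w)+Q(z)+Q(w)+Q(0)$. If the radical of $\beta$ has index
$K$, then the mean of $(-1)^{Q+l}$ is nonzero for exactly $K$ linear
functions $l$. These $l$ form an affine subspace, on which the mean
equals $K^{-1/2}(-1)^{Q'(l)}$ for some quadratic $Q'$.

\subsection{Hyperovals and conics}
 \label{subsec:hyp}
A {\em maximal arc of degree} $r$ in $\PG(2,q)$, where $2\leq r\leq q$,
is a nonempty set meeting every line in $0$ or $r$ points. It has
$(r-1)(q+1)+1$ points. A {\em hyperoval} is a maximal arc of degree
two, that is, a set of $q+2$ points with no three collinear. All conics
below are nonsingular. A hyperoval is {\em regular} if it contains a
conic.

It is classical that two distinct hyperovals share at most $q/2+1$
points (see \cite[Chapter~8]{Hi98}). The same bound follows for a
hyperoval and a conic not contained in it. We know of no improvement in
the order of magnitude that is valid for an arbitrary hyperoval. Our
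first result is one.

\begin{theorem}
 \label{th:conic}
Let $\cO$ be a hyperoval and $\cC$ a conic in $\PG(2,q)$. Then either
$\cC\subset\cO$ or
\[|\cO\cap\cC|\leq1+\sqrt2\,q^{11/12}\enspace.\]
\end{theorem}

A version for maximal arcs of any degree is given in
Theorem~\ref{th:max}.

\subsection{Niho bent functions}
 \label{subsec:Niho}
The $q+1$ one-dimensional $\F_q$-subspaces of $U$ are called {\em
spread lines}. A {\em Niho function} is a Boolean function that is
linear on every spread line. It has the form
\begin{equation}
 \label{eq:Niho}
f(x,y)=\left\{\begin{array}{ll}
\Tr\big(xH(y/x)\big),&\ \mbox{if}\quad x\neq 0\\
\Tr(\mu y),&\ \mbox{if}\quad x=0\enspace,
\end{array}\right.
\end{equation}
with $\mu\in\F_q$ and $H:\F_q\to\F_q$. The bent functions of this form
make up the class $\mathcal H$ of \cite{CaMe11}. Put $G(z)=H(z)+\mu z$.
By \cite{CaMe11}, $f$ is bent if and only if
\begin{equation}
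 \label{eq:Of}
\cO_f=\{(1,z,G(z))\mid z\in\F_q\}\cup\{(0,1,0),(0,0,1)\}
\end{equation}
is a hyperoval, that is, $G$ is an o-polynomial up to normalization.

Bentness alone gives little distance from the quadratic functions. For
$m\geq3$, adding the indicator of the line $x=0$ to $\Tr(xy)$ gives a
nonquadratic bent function at distance $2^m$ from a quadratic one
\cite{Ca94}. Lower bounds on $\nl_2$ are usually obtained from the
derivatives of an explicitly given function \cite{Ca08}. For binomial
Niho bent functions, a lower bound was found by Garg and Gangopadhyay
\cite{GaGa11}. Our second result covers the entire class.

\begin{theorem}
 \label{th:bent}
Let $f$ be a Niho bent function in $n$ variables that is not quadratic.
Then $\eps_2(f)\leq\sqrt2\,q^{-1/24}$ and
$\eps_2(\tilde f)\leq2^{1/4}q^{-1/48}$. In particular,
\[\nl_2(f)\geq2^{n-1}-2^{47n/48}\quad\mbox{and}\quad
\nl_2(\tilde f)\geq2^{n-1}-2^{95n/96}\enspace.\]
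\end{theorem}

Since $\nl_2$ never exceeds $2^{n-1}$, the main terms are best
possible. We do not expect the exponents to be optimal. In
Theorem~\ref{th:conic}, the exponent cannot be lowered below $1/2$: if
$4$ divides $m$, then the o-polynomial $z^{2\sqrt q}$ agrees with $z^2$
on $\F_{\sqrt q}$. Our method uses the group of the conic. It does not
decide whether any two distinct hyperovals share $o(q)$ points, and the
classification of hyperovals remains open.

\section{Involutions of a Conic}
 \label{sec:inv}
Here we attach an involution to each point off a conic and bound the
eigenvalues of a sum of such involutions.

All conics are projectively equivalent, so let $\cC$ be $X_1^2=X_0X_2$.
Its points are $P_s=(1,s,s^2)$ and $P_\infty=(0,0,1)$, indexed by
$\Omega=\F_q\cup\{\infty\}$. Let $L_{s,t}$ be the line $P_sP_t$ if
$s\neq t$, and the tangent at $P_s$ if $s=t$. With the usual convention
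at infinity, its equation is $stX_0+(s+t)X_1+X_2=0$.

The group $\Gamma=\SL_2(q)$ acts on $\Omega$ by fractional linear maps.
As $q$ is even, its only scalar matrix is the identity. For a point
$X=(X_0,X_1,X_2)$ off $\cC$, define
\[\iota_X=(X_1^2+X_0X_2)^{-1/2}
\begin{pmatrix}X_1&X_2\\X_0&X_1\end{pmatrix}\in\Gamma\enspace.\]
Distinct points give distinct matrices. Each $\iota_X$ has trace zero,
so $\iota_X^2=1$. (The nucleus $(0,1,0)$ gives the identity and needs
no separate treatment.) From the equation of $L_{s,t}$,
\begin{equation}
 \label{eq:inc}
\iota_X(s)=t\quad\mbox{if and only if}\quad X\in L_{s,t}\enspace.
\end{equation}

Let $\Gamma$ act on real functions on $\Omega$ by $(gv)(s)=v(g^{-1}s)$.
This preserves the standard inner product. Let $V$ be the
$q$-dimensional space of functions with sum zero. For a set $B$ of
points off $\cC$, put
\[M_B=\sum_{X\in B}\iota_X\enspace.\]
Each term is orthogonal and equal to its inverse, so the operator $M_B$
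is symmetric.

\begin{theorem}
 \label{th:spec}
Let $B$ be a set of $N\geq1$ points off $\cC$ with at most $r$ on a
line, where $r\geq2$. Then every eigenvalue $\lambda$ of $M_B$ on $V$
satisfies
\[\lambda^6\leq\Big(1+\sqrt{3q(2r^2-2r+1)}\Big)N^5\leq3r\sqrt q\,N^5\enspace.\]
\end{theorem}

The point-line incidence bound of Vinh \cite{Vi11} gives
$|\lambda|=O(\sqrt{qN})$. For a hyperoval, $N$ is of order $q$, and this
is of the same order as the trivial bound $|\lambda|\leq N$. For fixed
$r$, Theorem~\ref{th:spec} is nontrivial once $N$ is a large multiple
of $\sqrt q$. This threshold cannot be lowered, since for
$B\subset\PG(2,\sqrt q)$ all $\iota_X$ preserve
$\F_{\sqrt q}\cup\{\infty\}$ and $N$ is an eigenvalue.

The closest results are the estimates for sets of fractional linear
maps obtained by the method of Bourgain and Gamburd \cite{BoGa08} from
Helfgott's product theorem \cite{He08}; see \cite{Bo12,Mu19}, and
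\cite{WaWh21} for explicit bounds on small sets. We borrow two ideas
from that subject. One is to count conjugates by means of centralizers,
as in \cite{He08}. The other is to exploit the large degrees of the
characters of $\Gamma$, as in \cite{BoGa08,Go08}. No product theorem is
needed.

\subsection{Centralizers and conjugacy classes}
\begin{lemma}
 \label{le:cent}
For every $x\in\Gamma\setminus\{1\}$ there is a line $L_x$ with the
following property. If $X\neq Y$ are points off $\cC$ and
$\iota_X\iota_Y$ commutes with $x$, then $X,Y\in L_x$.
\end{lemma}

\begin{proof}
The matrix
$x=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is not
scalar. Hence $bX_0+(a+d)X_1+cX_2=0$ defines a line $L_x$, and a point
$X$ off $\cC$ lies on it if and only if ${\rm tr}(\iota_Xx)=0$.

If $g=\iota_X\iota_Y$ commutes with the nonscalar $2\times2$ matrix
$x$, then $g=\alpha+\gamma x$ with $\alpha,\gamma\in\F_q$. Here
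$\gamma\neq0$ because $g\neq1$. Now
\[0={\rm tr}(\iota_Y)={\rm tr}(\iota_Xg)=\gamma\,{\rm tr}(\iota_Xx)\enspace,\]
so $X\in L_x$. In the same way, $g\iota_Y=\iota_X$ gives $Y\in L_x$.
\end{proof}

The character table of $\Gamma$ for even $q$ is given in
\cite[Section~38]{Do71}. Every nontrivial irreducible character $\psi$
has degree $q$, $q+1$ or $q-1$, and the one of degree $q$ is afforded
by $V$. For $g\neq1$, the size of the class of $g$ and upper bounds on
$|\psi(g)|$ are as follows.
\[\begin{array}{l|c|ccc}
\mbox{order of }g&\mbox{class size}&\psi(1)=q&\psi(1)=q+1&\psi(1)=q-1\\
\hline
2&q^2-1&0&1&1\\
\mbox{divides }q-1&q(q+1)&1&2&0\\
\mbox{divides }q+1&q(q-1)&1&0&2
\end{array}\]

\begin{lemma}
 \label{le:class}
Let $v\in V$ be a unit vector and $\Delta\neq\{1\}$ a conjugacy class
of $\Gamma$. Then
\[\sum_{g\in\Delta}\langle gv,v\rangle^2\leq3q\enspace.\]
\end{lemma}

\begin{proof}
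The sum equals $\langle Z(v\otimes v),v\otimes v\rangle$, where
$Z=\sum_{g\in\Delta}g\otimes g$. Decompose the complexification of
$V\otimes V$ into its mutually orthogonal isotypic components. On the
component of $\psi$, the operator $Z$ is the scalar
$|\Delta|\psi(g)/\psi(1)$ with $g\in\Delta$. By the table, this has
absolute value at most $2q$ if $\psi$ is nontrivial, and is at most
$q(q+1)$ if $\psi$ is trivial.

Since $V$ is absolutely irreducible, the trivial component is spanned
by the unit vector $q^{-1/2}\sum_ie_i\otimes e_i$, where $(e_i)$ is an
orthonormal basis of $V$. The projection of $v\otimes v$ on it has
squared norm $1/q$. So the sum is at most $(q+1)+2q(1-1/q)=3q-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:spec}}
Put $T=M_B/N$ and $\theta=\lambda/N$. Take a unit vector $v\in V$ with
$Tv=\theta v$, and write $\varphi(g)=\langle gv,v\rangle$. Let $g,h,h'$
be independent random elements of $\Gamma$, each distributed as
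$\iota_X\iota_Y$ with $X,Y$ independent and uniform in $B$. As
operators on $V$, they have mean $T^2$. We estimate
\[J=\E_{g,h}\,\varphi(h^{-1}gh)\]
from both sides.

For a fixed $h$, we have
\[\E_g\,\varphi(h^{-1}gh)=\langle T^2hv,hv\rangle=\|Thv\|^2
\geq\langle Thv,v\rangle^2=\theta^2\varphi(h)^2\enspace.\]
Also $\E_h\,\varphi(h)^2\geq(\E_h\,\varphi(h))^2=\theta^4$. Therefore,
\begin{equation}
 \label{eq:lower}
J\geq\theta^6\enspace.
\end{equation}

For the upper bound, note that $\Pr(g=1)=1/N$ and put
$\kappa=r(r-1)/N^2$. A line contains at most $r$ points of $B$, so
Lemma~\ref{le:cent} gives
\begin{equation}
 \label{eq:comm}
\Pr(g\neq1\ \mbox{and}\ gx=xg)\leq\kappa\quad\mbox{for every}\ x\neq1\enspace.
\end{equation}
In particular, $\Pr(h=x)\leq\kappa$ for $x\neq1$, and hence
\[\Pr(h=h')=\sum_{x\in\Gamma}\Pr(h=x)^2\leq N^{-2}+\kappa\enspace.\]

For a fixed $g\neq1$, let $p_g$ be the distribution of $h^{-1}gh$ and
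put $c(g)=\sum_yp_g(y)^2$. Set $c(1)=0$. For $g\neq1$, the number
$c(g)$ is the probability that $h^{-1}gh=h'^{-1}gh'$, that is, that $g$
commutes with $h'h^{-1}$. Applying (\ref{eq:comm}) to $x=h'h^{-1}$
whenever $h\neq h'$, we obtain
\begin{equation}
 \label{eq:coll}
\E_g\,c(g)\leq\Pr(h=h')+\kappa\leq\frac{2r^2-2r+1}{N^2}\enspace.
\end{equation}
The distribution $p_g$ is supported on the class of $g$. So for
$g\neq1$, the Cauchy-Schwarz inequality and Lemma~\ref{le:class} give
\[\E_h\,\varphi(h^{-1}gh)=\sum_yp_g(y)\varphi(y)\leq\sqrt{3q\,c(g)}\enspace.\]
Now average over $g$. The event $g=1$ contributes $1/N$. By the
concavity of the square root and (\ref{eq:coll}),
\[J\leq\frac1N+\sqrt{3q\,\E_g\,c(g)}\leq\frac{1+\sqrt{3q(2r^2-2r+1)}}{N}\enspace.\]
Together with (\ref{eq:lower}), this is the first inequality of the
theorem. The second follows from $1+\sqrt6\,r\sqrt q\leq3r\sqrt q$.\qed

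\section{Intersections of Hyperovals with Conics}
 \label{sec:geom}
The points that a maximal arc has on a conic give an explicit
eigenvector for the involutions of its remaining points.

\begin{theorem}
 \label{th:max}
Let $\cK$ be a maximal arc of degree $r$ in $\PG(2,q)$, and let $\cC$
be a conic not contained in $\cK$. Then $a=|\cK\cap\cC|$ satisfies
\begin{equation}
 \label{eq:main}
(a-1)^6\leq\Big(1+\sqrt{3q(2r^2-2r+1)}\Big)(|\cK|-a)^5\enspace.
\end{equation}
In particular, $a\leq1+3^{1/6}rq^{11/12}$.
\end{theorem}

\begin{proof}
The case $a=0$ is trivial, so assume $1\leq a\leq q$. Put
$A=\{s\in\Omega\mid P_s\in\cK\}$ and $B=\cK\setminus\cC$. Then $B$ has
\[N=(r-1)(q+1)-(a-1)\]
points. If $s\in A$, then $L_{s,t}$ meets $\cK$, and so it contains
exactly $r$ points of $\cK$. Thus
\[|B\cap L_{s,t}|=\left\{\begin{array}{ll}
r-2,&\ \mbox{if}\quad t\in A\setminus\{s\}\\
r-1,&\ \mbox{if}\quad t=s\ \mbox{or}\ t\notin A\enspace.
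\end{array}\right.\]
Let $\one_A$ be the indicator of $A$. By (\ref{eq:inc}),
\[(M_B\one_A)(t)=\sum_{s\in A}|B\cap L_{s,t}|=(r-1)a-(a-1)\one_A(t)\enspace.\]
Further, $M_B\one_\Omega=N\one_\Omega$. The function
$v=\one_A-\frac a{q+1}\one_\Omega$ is a nonzero element of $V$, and
these two identities give
\[M_Bv=-(a-1)v\enspace.\]
Theorem~\ref{th:spec} now yields (\ref{eq:main}). As $N\leq rq$, it
also yields $(a-1)^6\leq3r^6q^{11/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conic}]
Take $r=2$. We may assume $a\geq2$, so that $|\cO|-a\leq q$. Then
(\ref{eq:main}) gives $(a-1)^6\leq(1+\sqrt{15q})q^5\leq8q^{11/2}$.
\end{proof}

For hyperovals, inequality (\ref{eq:main}) already improves the bound
$q/2+1$ for every $q\geq128$.

Buekenhout \cite{Bu66} proved that an oval is a conic if Pascal's
theorem holds for all its inscribed hexagons. Six points of a hyperoval
in $\PG(2,q)$ form a Pascal hexagon exactly when they lie on a conic.
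It turns out that a vanishing proportion of such hexagons is enough to
force a hyperoval to be regular.

\begin{corollary}
 \label{co:Pascal}
If the proportion of the six-point subsets of a hyperoval that lie on a
conic exceeds $\sqrt2\,q^{-1/12}$, then the hyperoval is regular.
\end{corollary}

\begin{proof}
Five points of a hyperoval lie on a unique conic. If the hyperoval is
not regular, then by Theorem~\ref{th:conic} this conic contains at most
$\sqrt2\,q^{11/12}-4\leq\sqrt2\,q^{-1/12}(q-3)$ of its other $q-3$
points.
\end{proof}

\section{Quadratic Approximations of Niho Bent Functions}
 \label{sec:bent}
For $c,u,v\in\F_q$, take the quadratic Niho function
\[Q_{c,u,v}(x,y)=\Tr(c^2xy+ux+vy)\enspace.\]
We first bound the correlation of a Niho bent function with these $q^3$
functions. Then we show that they control the correlation with all
quadratic functions.

\subsection{Quadratic Niho functions}
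\begin{lemma}
 \label{le:cor}
If $f$ is a Niho bent function and $f\neq Q_{c,u,v}$, then
\[|\cor(f,Q_{c,u,v})|\leq\sqrt2\,q^{-1/12}\enspace.\]
\end{lemma}

\begin{proof}
Write $f$ as in (\ref{eq:Niho}) and put $w=v+\mu$. On the spread line
$y=zx$, the function $f+Q_{c,u,v}$ equals
\[\Tr\big(x(G(z)+cz^{1/2}+u+wz)\big)\enspace,\]
and on the line $x=0$ it equals $\Tr(wy)$. Let $a$ be the number of
spread lines on which it vanishes identically. Summing over the spread
lines, which counts the origin $q+1$ times, we get
\[\cor(f,Q_{c,u,v})=\frac{a-1}q\enspace.\]
By (\ref{eq:Of}), $a$ is also the number of points of $\cO_f$ on the
curve
\[(X_2+uX_0+wX_1)^2=c^2X_0X_1\enspace.\]
If $c=0$, this is a line and $a\leq2$. Otherwise it is a conic. We have
$a\neq q+1$ since $f\neq Q_{c,u,v}$, so the conic is not contained in
$\cO_f$ and Theorem~\ref{th:conic} applies.
\end{proof}

\subsection{Arbitrary quadratic functions}
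The next statement does not require $f$ to be bent.

\begin{proposition}
 \label{pr:red}
Let $f$ be a Niho function and $Q$ a quadratic function such that
$\eps=|\cor(f,Q)|\geq2q^{-1/10}$. Then there are $c,u,v\in\F_q$ with
\[|\cor(f,Q_{c,u,v})|\geq\eps^2/\sqrt2\enspace.\]
\end{proposition}

\begin{proof}
Put $\eta=\eps^2/2$. As $\eps\leq1$, the assumption gives
\begin{equation}
 \label{eq:size}
q\geq2^{10},\qquad\eps q\geq2^{10},\qquad\eta q\geq\eta^3q\geq\eta^5q\geq32\enspace.
\end{equation}
Let $[(x,y),(x',y')]=xy'+x'y$. The form $\Tr[z,w]$ on $U$ is
nondegenerate, and every spread line is its own orthogonal complement.
Write the polar form of $Q$ as $\Tr[Sz,w]$ with an $\F_2$-linear map
$S:U\to U$. For a spread line $\ell$ and for $\gamma\in\F_q$, define
the $\F_2$-spaces
\[R_\ell=\{z\in\ell\mid Sz\in\ell\}\quad\mbox{and}\quad
E_\gamma=\{z\in U\mid Sz=\gamma z\}\enspace,\]
and put $r_\ell=|R_\ell|$. Let $D=|E_{\gamma_0}|$ be the largest of the
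numbers $|E_\gamma|$. Our aim is to show that $D\geq\eta q^2$.

The space $R_\ell$ is the radical of the polar form of $Q$ restricted
to $\ell$. Since $f$ is linear on $\ell$, Subsection~\ref{subsec:bool}
shows that $W_\ell=\sum_{z\in\ell}(-1)^{f(z)+Q(z)}$ satisfies
$W_\ell^2\leq qr_\ell$. On the other hand,
$\sum_\ell|W_\ell|\geq\eps q^2-q$. By the Cauchy-Schwarz inequality and
(\ref{eq:size}),
\begin{equation}
 \label{eq:rad}
\sum_\ell r_\ell\geq\frac{q(\eps q-1)^2}{q+1}\geq\frac34\eps^2q^2=\frac32\eta q^2\enspace.
\end{equation}

Let $\ell_1,\ell_2$ be two spread lines with the largest radicals.
Denote these radicals by $R_1,R_2$ and their sizes by $r_1\geq r_2$. By
(\ref{eq:rad}), the sum of $r_\ell$ over the other $q-1$ lines is at
least $\frac32\eta q^2-2q\geq\eta q^2$. In particular,
$r_2\geq\eta q$.

Let $\Lambda$ be the set of nonzero elements of $R_1\oplus R_2$ that
lie in $R_\ell$ for some $\ell\neq\ell_1,\ell_2$. Comparing dimensions
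in $U$ gives $|R_\ell\cap(R_1\oplus R_2)|\geq r_1r_2r_\ell/q^2$. Hence
\begin{equation}
 \label{eq:Lam}
|\Lambda|\geq\eta r_1r_2-q\geq\eta r_1r_2/2\enspace,
\end{equation}
where we used $\eta r_1r_2\geq\eta^3q^2\geq2q$.

Any $z\in\Lambda$ satisfies $Sz=\gamma z$ for some $\gamma\in\F_q$, and
$z=z_1+z_2$ with nonzero $z_i\in R_i$. Since $Sz_i\in\ell_i$ and
$U=\ell_1\oplus\ell_2$, both $z_1$ and $z_2$ lie in $E_\gamma$. Let
$a_\gamma$ and $b_\gamma$ be the numbers of nonzero elements of
$E_\gamma\cap\ell_1$ and $E_\gamma\cap\ell_2$. Then
$a_\gamma b_\gamma\leq D$, $\sum_\gamma a_\gamma\leq r_1$ and
$\sum_\gamma b_\gamma\leq r_2$. Therefore,
\[|\Lambda|\leq\sum_\gamma a_\gamma b_\gamma
\leq\sqrt D\sum_\gamma\sqrt{a_\gamma b_\gamma}\leq\sqrt{Dr_1r_2}\enspace.\]
With (\ref{eq:Lam}), this gives $D\geq\eta^2r_1r_2/4\geq\eta^4q^2/4$.

This bound forces all other $E_\gamma$ to be small. Indeed, for
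$\gamma\neq\gamma_0$ we have $E_\gamma\cap E_{\gamma_0}=\{0\}$, so
$|E_\gamma|\leq q^2/D\leq4\eta^{-4}$. Counting in two ways the nonzero
$z$ with $Sz\in\F_qz$, we get
$\sum_\gamma|E_\gamma|=\sum_\ell r_\ell-1$. By (\ref{eq:rad}) and
(\ref{eq:size}),
\[D\geq\frac32\eta q^2-1-4(q-1)\eta^{-4}
\geq\frac32\eta q^2-4q\eta^{-4}\geq\eta q^2\enspace.\]

Finally, let $c^2=\gamma_0$ and $Q_0=Q+\Tr(c^2xy)$. The polar form of
$Q_0$ is $\Tr[Sz+\gamma_0z,w]$. Its radical is $E_{\gamma_0}$, which
has index $K\leq1/\eta$. By Subsection~\ref{subsec:bool},
$(-1)^{Q_0}$ is a linear combination of $K$ functions
$(-1)^{\Tr(ux+vy)}$ with coefficients $\pm K^{-1/2}$. Thus
\[\eps\leq\sqrt K\,\max_{u,v}|\cor(f,Q_{c,u,v})|\enspace,\]
and the maximum is at least $\eps\sqrt\eta=\eps^2/\sqrt2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:bent}}
Suppose that $\eps=\eps_2(f)>\sqrt2\,q^{-1/24}$. Since $\eps\leq1$, we
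have $q>2^{12}$, and hence $\eps\geq2q^{-1/10}$.
Proposition~\ref{pr:red} gives $c,u,v$ with
\[|\cor(f,Q_{c,u,v})|\geq\eps^2/\sqrt2>\sqrt2\,q^{-1/12}\enspace.\]
By Lemma~\ref{le:cor}, $f=Q_{c,u,v}$, which is impossible as $f$ is not
quadratic. This proves the bound on $\eps_2(f)$.

For the dual, take any quadratic $Q$. By Subsection~\ref{subsec:bool},
$\hat\chi_Q$ vanishes outside an affine subspace $W$ of $U$. On $W$ it
equals $q^2|W|^{-1/2}(-1)^{Q'}$, where $Q'$ is a quadratic function on
$U$. Therefore,
\[\cor(\tilde f,Q)=q^{-3}\sum_{z\in U}(-1)^{f(z)}\hat\chi_Q(z)
=\frac\sigma{q\sqrt{|W|}}\ ,\quad\mbox{where}\quad
\sigma=\sum_{z\in W}(-1)^{f(z)+Q'(z)}\enspace.\]
Trivially, $|\sigma|\leq|W|$. The indicator of $W$ is the average of
$(-1)^l$ over the affine functions $l$ that vanish on $W$, so we also
have $|\sigma|\leq q^2\eps_2(f)$. Multiplying these two bounds gives
$\cor(\tilde f,Q)^2\leq\eps_2(f)$. Hence
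\[\eps_2(\tilde f)\leq\sqrt{\eps_2(f)}\leq2^{1/4}q^{-1/48}\enspace.\]
The bounds on $\nl_2$ follow by substituting $q=2^{n/2}$.\qed

\end{document}
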